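\documentclass[reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}
\usepackage[margin=1.3in]{geometry}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{rmk}[thm]{Remark}

\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\bS}{\mathbb{S}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\fm}{\mathfrak{m}}
\newcommand{\rF}{\mathrm{F}}
\newcommand{\Knil}{K^{\mathrm{nil}}}
\newcommand{\ur}{\mathrm{ur}}
\newcommand{\ev}{\mathrm{ev}}
\newcommand{\can}{\mathrm{can}}
\newcommand{\THH}{\mathrm{THH}}
\newcommand{\TC}{\mathrm{TC}}
\DeclareMathOperator{\Perf}{Perf}
\DeclareMathOperator{\Wh}{Wh}
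\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\Fil}{Fil}
\DeclareMathOperator{\fib}{fib}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\tr}{tr}

\title{Generators and relations for $K_*(\Z/p^n)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We show that the $p$-primary part of $K_m(\Z/p^n)$ is the abelian group generated by $m$-tuples of commuting matrices of $p$-power order, subject only to additivity and multilinearity, for all but finitely many $m$. The exceptions are exactly the odd $m\geq 3$ with $K_{m-1}(\Z/p^n)\neq 0$, where the same presentation defines a subgroup of index $|K_{m-1}(\Z/p^n)|$.

More generally, for every finite ring $R$ of $p$-power order, commutative or not, and every $m\geq 1$, this presentation defines a subgroup of $K_m(R)_{(p)}$. Its index is the number of classes in $K_{m-1}(R)$ that die in an unramified extension.
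\end{abstract}
\maketitle

\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Let $\cO$ be the ring of integers of a finite extension of $\Q_p$, with uniformizer $\varpi$ and residue field $\F_q$. The first part of the following theorem is due to Antieau, Krause and Nikolaus, whose order formula extends one of Angeltveit \cite{Ang}. The second part is due to Krause and Senger.

\begin{thm}[{\cite[Theorem 1.4, Proposition 1.5]{AKN}, \cite[Theorem 1.2]{KS}}]\label{thm:known}
Let $R=\cO/\varpi^n$ and $i\geq 2$.
\begin{enumerate}
\item We have $|K_{2i-1}(R)_{(p)}|=q^{i(n-1)}\,|K_{2i-2}(R)|$, and $K_{2i-2}(R)=0$ for large $i$.
\item For $n\geq 2$, the group $K_{2i-2}(\Z/p^n)$ is nonzero exactly when $i-1=k(p-1)$ with $1\leq k\leq p^{n-2}$.
\end{enumerate}
\end{thm}

These results come from prismatic cohomology, and they do not say what the classes are in terms of matrices over $R$. In degrees $1$ and $2$ such descriptions are classical \cite{Mil,DS}. In higher degrees, products of units are far too few: for $p$ odd they contribute nothing to $K_m(\Z/p^n)_{(p)}$ once $m\geq 2$. We show that replacing units by commuting matrices gives both generators and a complete set of relations.

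Let $R$ be an associative unital ring and let $m\geq 1$. Define $U_m(R)$ to be the abelian group with a generator $[P;A_1,\dots,A_m]$ for each isomorphism class of finitely generated projective $R$-modules $P$ with $m$ commuting unipotent automorphisms, and with the following relations.
\begin{enumerate}
\item \emph{Additivity.} $[P;A_\bullet]=[P';A'_\bullet]+[P'';A''_\bullet]$ for each exact sequence $0\to P'\to P\to P''\to 0$ compatible with the automorphisms.
\item \emph{Multilinearity.} $[P;\dots,A_iA_i',\dots]=[P;\dots,A_i,\dots]+[P;\dots,A_i',\dots]$ whenever the $m+1$ unipotent automorphisms involved commute.
\end{enumerate}
We impose neither antisymmetry nor a Steinberg relation. When $p$ is nilpotent in $R$, an automorphism is unipotent if and only if it has $p$-power order.

A generator makes $P$ a module over $\Z[a_1^{\pm1},\dots,a_m^{\pm1}]$. Tensoring with $P$ carries the product of units $\{a_1,\dots,a_m\}$ to a class $\{A_1,\dots,A_m\}\in K_m(R)$. This defines the \emph{symbol map} $U_m(R)\to K_m(R)$.

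\begin{thm}\label{thm:main}
Let $R=\cO/\varpi^n$ and $i\geq 1$.
\begin{enumerate}
\item The symbol map $U_{2i}(R)\to K_{2i}(R)$ is an isomorphism.
\item The symbol map embeds $U_{2i-1}(R)$ in $K_{2i-1}(R)_{(p)}$ as a subgroup of order $q^{i(n-1)}$. Its index is $1$ if $i=1$, and $|K_{2i-2}(R)|$ if $i\geq 2$.
\end{enumerate}
In particular, for $n\geq 2$, the symbol map is an isomorphism
\[U_m(\Z/p^n)\cong K_m(\Z/p^n)_{(p)}\]
if and only if $m$ is not of the form $2k(p-1)+1$ with $1\leq k\leq p^{n-2}$.
\end{thm}

So the factor $q^{i(n-1)}$ in Theorem \ref{thm:known} counts the symbols, and even vanishing says that the presentation is valid in all large degrees.

There is a version for all finite rings. If $R$ is finite of $p$-power order, with radical $J$, then for $m\geq 1$ the prime-to-$p$ part of $K_m(R)$ is $K_m(R/J)$, which Quillen computed \cite{Qui}. The remaining part is $K_m(R)_{(p)}=K_m(R,J)$. Put $R_d=R\otimes_{\Z_p}W(\F_{p^d})$ and $R^{\ur}=R\otimes_{\Z_p}W(\overline{\F}_p)$.

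\begin{thm}\label{thm:finite}
Let $R$ be a finite ring of $p$-power order and let $m\geq 1$. The symbol map embeds $U_m(R)$ in $K_m(R)_{(p)}$, and
\[[K_m(R)_{(p)}:U_m(R)]=\bigl|\ker\bigl(K_{m-1}(R)\to K_{m-1}(R^{\ur})\bigr)\bigr|.\]
Moreover, the index of $U_m(R_d)$ in $K_m(R_d)_{(p)}$ is bounded independently of $d$.
\end{thm}

The completeness of the relations does not depend on finiteness. Write $\Knil(R)$ for the fiber of the map from $K(R)$ to Weibel's homotopy $K$-theory $KH(R)$ \cite{Wei89}. If $I$ is a nilpotent ideal and $R/I$ is regular noetherian, then $\Knil(R)=K(R,I)$. This covers Artinian rings and smooth $\Z/p^n$-algebras. Write $NK_m(R)$ for the kernel of the map $K_m(R[t])\to K_m(R)$ given by $t\mapsto 0$. Since $KH$ is homotopy invariant, $t\mapsto 1$ induces a map $\ev_1\colon NK_m(R)\to\Knil_m(R)$.

\begin{thm}\label{thm:general}
Let $R$ be any ring in which $p$ is nilpotent and let $m\geq 1$. The symbol map lifts naturally to an injection $U_m(R)\to\Knil_m(R)$, whose image is that of $\ev_1\colon NK_m(R)\to \Knil_m(R)$.
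\end{thm}

We prove Theorem \ref{thm:general} in Section \ref{sec:nil}. We first identify $\Knil(R)$ with the homotopy coinvariants of the operators $V_k\colon t\mapsto t^k$ on $NK(R)$. It follows that the kernel of $\ev_1$ is generated by the classes $V_kx-x$. A determinant computation then shows that these classes are consequences of multilinearity. This allows us to trade one automorphism for one $K$-theoretic degree, and we iterate.

In Section \ref{sec:tc} we use topological cyclic homology to find the index. It is controlled by the finite submodules of certain finitely generated $\Z[V^{\pm1}]$-modules. For $\cO/\varpi^n$ we locate these by comparison with $\F_q[z]/z^n$, using a filtration whose associated graded retains the Frobenius.

We record two consequences. For graded rings there are no exceptional degrees.

\begin{cor}
Let $R=R^0\oplus R^{+}$ be a nonnegatively graded ring in which $p$ is nilpotent, with degree zero part $R^0$ regular noetherian. Then $U_m(R)\cong K_m(R,R^+)$ for all $m\geq 1$.
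\end{cor}

\begin{proof}
We have $KH(R)\simeq K(R^0)$, so $\Knil(R)=K(R,R^+)$. The ring map $R\to R[t]$ that multiplies elements of degree $w$ by $t^w$ induces a section of $\ev_1$. Now apply Theorem \ref{thm:general}.
\end{proof}

Over a field of characteristic $p$, this applies to truncated polynomial algebras in any number of variables, to group algebras of finite abelian $p$-groups, and to cones over projective schemes.

The second consequence concerns the $p$-adic $K$-groups of $\Z_p$, which for $i\geq 2$ satisfy $K_{2i-1}(\Z_p;\Z_p)\cong H^1(\Q_p,\Z_p(i))$.

\begin{cor}
For $i\geq 2$, the group $\varprojlim_n U_{2i-1}(\Z/p^n)$ is a subgroup of finite index in $K_{2i-1}(\Z_p;\Z_p)$. It is the whole group if $p-1\nmid i-1$.
\end{cor}

\begin{proof}
By continuity \cite{HMfin}, the target is the limit of the finite groups $K_{2i-1}(\Z/p^n)_{(p)}$. By \cite{HLS}, each $K_{2i-2}(\Z/p^n)$ is a quotient of the finite group $K_{2i-2}(\Z_p;\Z_p)$. So the indices in Theorem \ref{thm:main} are bounded in $n$. They equal $1$ if $p-1\nmid i-1$.
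\end{proof}

\begin{rmk}
Symbols of two commuting matrices go back to Milnor \cite{Mil}. Following a suggestion of Goodwillie and Lichtenbaum, Grayson \cite{Gra95} used commuting automorphisms to construct a weight filtration for regular rings. Over a field, commuting tuples modulo additivity, degenerate tuples and polynomial homotopy give Milnor $K$-theory; see \cite{Myu}. Grayson \cite{Gra12} has also given a presentation of a different kind, valid for every exact category, whose generators are acyclic binary multicomplexes. Our approach was suggested by the study of unipotent automorphisms and coassembly in \cite{BHLS}.
\end{rmk}

\begin{rmk}
Theorem \ref{thm:general} fails in characteristic zero. Over $\Q[\epsilon]/\epsilon^3$, the invariant $\tr(\log A_1\log A_2)$ shows that $[1+\epsilon,1+\epsilon]$ has infinite order in $U_2$, while its symbol is killed by $2$.

Our results do not determine the cyclic decomposition of $K_{2i-1}(\Z/p^n)$. We also do not know whether every finite ring has only finitely many exceptional degrees.
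\end{rmk}

\section{Nil-group computations}\label{sec:nil}

\subsection{Recollections on Nil-groups}
We use nonconnective $K$-theory. The letter $\cC$ denotes a small idempotent complete $\Z$-linear stable $\infty$-category, and tensor products of categories are taken over $\Z$. We write $NK(\cC)$ for the fiber of $K(\cC[t])\to K(\cC)$, $t\mapsto 0$, and $KH(\cC)=|K(\cC[\Delta^\bullet])|$.

Let $\cP_r(R)$ be the exact category of finitely generated projective $R$-modules with $r$ commuting unipotent automorphisms. Let $e_i\colon\cP_r\to\cP_r$ replace $A_i$ by the identity, and let $\mu_i\colon \cP_{r+1}\to\cP_r$ replace $A_i,A_{i+1}$ by their product.

Let $\cU\subset\Perf(\Z[\nu])$ consist of the complexes supported at $\nu=0$. In the coordinate $a=1-\nu$, these are the perfect complexes on $\mathbb{G}_m$ supported at the identity. Pushing forward along the multiplication and along the constant map gives functors $\mu\colon\cU\otimes\cU\to\cU$ and $e\colon\cU\to\cU$. They correspond to the $\mu_i$ and $e_i$ under the following standard identification.

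\begin{lem}\label{lem:exact}
Letting $\nu_i$ act by $1-A_i$ gives an equivalence $D^b(\cP_r(R))\simeq\Perf(R)\otimes\cU^{\otimes r}$. Hence $K_j(\cP_r(R))\cong K_j(\Perf(R)\otimes\cU^{\otimes r})$ for $j\geq 0$.
\end{lem}

\begin{proof}
The right side is the category of perfect $R[\nu_1,\dots,\nu_r]$-complexes supported at the origin. It is generated by $R$ as a thick subcategory, so its objects are perfect over $R$. It contains $\cP_r(R)$ by the Koszul resolution. Put $E_N=R[\nu_1,\dots,\nu_r]/(\nu_1^N,\dots,\nu_r^N)\in\cP_r(R)$. For $M$ supported at the origin, the Koszul description of local cohomology gives
\[\operatorname{colim}_N\operatorname{RHom}(E_N,M)\simeq M.\]
Each object of $\cP_r(R)$ is an admissible quotient of some $E_N^{\oplus k}$, compatibly for all large $N$. So positive Ext classes between objects of $\cP_r(R)$ are killed by admissible epimorphisms, and the functor is fully faithful.

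Suppose that $M$ has projective amplitude $[b,c]$ over $R$. If $b=c$, it is a shift of an object of $\cP_r(R)$. Otherwise choose $E_N^{\oplus k}[-c]\to M$ surjective on $H^c$. The cone has amplitude $[b,c-1]$, and essential surjectivity follows by induction. The last assertion follows from the Gillet--Waldhausen theorem.
\end{proof}

Write $\overline K(\cC\otimes\cU^{\otimes r})$ for the summand of $K(\cC\otimes\cU^{\otimes r})$ killed by the commuting idempotents $e_1,\dots,e_r$, and put
\[G^r_j(R)=\overline K_j(\Perf(R)\otimes\cU^{\otimes r}),\qquad Q^r_j(R)=G^r_j(R)\Big/\sum_{i=1}^r\mu_iG^{r+1}_j(R).\]
Multilinearity in the $i$th variable is expressed by the operator
\[\delta_i=\mu_i(1-e_i-e_{i+1})=\mu_i(1-e_i)(1-e_{i+1})-\mu_ie_ie_{i+1}.\]
The two idempotents on the right are orthogonal, so $\im\delta_i=\im\mu_i(1-e_i)(1-e_{i+1})+\im e_i$. Therefore, for $j\geq0$,
\begin{equation}\label{eq:Q}
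Q^r_j(R)=K_j(\cP_r(R))\Big/\sum_i\im\delta_i,\qquad\text{and in particular}\quad U_m(R)=Q^m_0(R).
\end{equation}

Let $S$ be a commutative ring and let $g\in S[\nu]$ be a unit modulo $\nu$. The tensor product over $\Z[\nu]$ is a functor $\Perf(S[\nu,g^{-1}])\otimes\cU\to\Perf(S)$. Multiplication by the class of $g$ in $K_1(S[\nu,g^{-1}])$ therefore gives a map $\Sigma K(\cC\otimes\cU)\to K(\cC\otimes\Perf(S))$, natural in $\cC$. The cases $g=1-\nu\in\Z[\nu]$ and $g=1-t\nu\in\Z[t][\nu]$ give
\[s\colon\Sigma K(\cC\otimes\cU)\to K(\cC),\qquad \theta\colon\Sigma K(\cC\otimes\cU)\to NK(\cC),\qquad s=\ev_1\circ\theta.\]
Up to sign, the symbol map is the $m$-fold iterate of $s$.

Let $V_k$ be the endomorphism of $NK$ induced by $t\mapsto t^k$. Let $v_k\colon\cU\to\cU$ be base change along $\nu\mapsto\nu^k$, so that $v_k(P,\nu)=(P[w]/(w^k-\nu),w)$. The next lemma is an explicit form of the fundamental theorem of Bass and Quillen \cite{Gra76}.

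\begin{lem}\label{lem:theta}
The map $\theta$ restricts to isomorphisms $\overline K_j(\cC\otimes\cU)\cong NK_{j+1}(\cC)$, under which $v_k$ corresponds to $V_k$.
\end{lem}

\begin{proof}
Put $u=t^{-1}$ and identify $\cU$ with the perfect $\Z[u]$-complexes supported at $u=0$. By the fundamental theorem, which follows from localization and the projective bundle formula for $\mathbb{P}^1$, the composite
\[NK_{j+1}(\cC)\to K_{j+1}(\cC[u^{\pm1}])\xrightarrow{\partial}K_j(\cC\otimes\cU)\]
is an isomorphism onto $\overline K_j(\cC\otimes\cU)$. By naturality for $u\mapsto u^k$, it intertwines $V_k$ and $v_k$.

It remains to see that $\theta$ is its inverse up to sign. The tensor product over $\Z[\nu]$ pairs $\cU$ and the localization sequence of $\Z[u,\nu]\to\Z[u,\nu,(u(u-\nu))^{-1}]$ into the localization sequence of $\Z[u]\to\Z[u^{\pm1}]$. The boundary of the unit $1-t\nu=(u-\nu)/u$ is
\[[\Z[u,\nu]/(u-\nu)]-[\Z[u,\nu]/u].\]
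These two modules act on $\cU$ as the identity and as $e$. So $\partial\theta=\pm(1-e)$.
\end{proof}

By naturality, $s$ and $\theta$ are also defined for $KH$ and $\Knil$. Lemma \ref{lem:theta} implies that $\overline{KH}(\cC\otimes\cU)=0$. So the groups $G_j^r(R)$ for $r\geq1$ may equally be formed with $\Knil$, and we obtain
\[s\colon G^1_j(R)\to\Knil_{j+1}(R).\]
The identity $\{a_1a_2\}=\{a_1\}+\{a_2\}$ in $K_1(\Z[a_1^{\pm1},a_2^{\pm1}])$ gives $s\mu=s\mu e_2+s\mu e_1$, for $\Knil$ as well as for $K$. Hence
\begin{equation}\label{eq:smu}
s\mu=0\colon G^2_j(R)\to\Knil_{j+1}(R).
\end{equation}

We also use the following results of Stienstra and Weibel \cite{Sti,Wei81}.
\begin{enumerate}
\item Let $f_k(P,\nu)=(P,\nu^k)$. On $G^1_j(R)$, $j\geq 0$, we have $f_kf_l=f_{kl}$, $v_kv_l=v_{kl}$ and $f_kv_k=k$, and $f_lv_k=v_kf_l$ if $k$ and $l$ are coprime. Each element is killed by $f_k$ for all large $k$.
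\item If $p$ is nilpotent in $R$, all the groups $NK_j(R)$ are $p$-power torsion.
\end{enumerate}
For the rest of this section, $p$ is nilpotent in $R$.

\subsection{Computation of $\Knil(R)$}
Let $R[t^{\Q_{\geq0}}]=\bigcup_kR[t^{1/k}]$. For a functor $E$ from rings to spectra, let $N_\infty E(R)$ be the fiber of the map $E(R[t^{\Q_{\geq0}}])\to E(R)$ that kills the positive powers of $t$. The multiplicative group $\Gamma=\Q_{>0}^\times$ acts by $t^\alpha\mapsto t^{\gamma\alpha}$, and evaluation at $t=1$ is invariant. As $N_\infty K=N_\infty\Knil$, we get a map
\begin{equation}\label{eq:orbits}
N_\infty K(R)_{h\Gamma}\to\Knil(R).
\end{equation}
We will show that it is an equivalence. This is dual in spirit to the description of $\TC$ as the Frobenius fixed points of $\mathrm{TR}$; compare Efimov's corepresentability theorems for these two invariants \cite{Efi}. The main step adapts Davis's computation of $K_*(R[\Z^n])$ \cite{Dav}.

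\begin{lem}\label{lem:FJ}
For $\alpha\in\Q$, let $\iota_\alpha\colon R[x]\to R[t^{\Q}][x]$ send $x$ to $t^\alpha x$. Forming $NK$ with respect to $x$, the maps $\iota_\alpha$ with $\alpha>0$ induce an isomorphism
\[\bigoplus_{\alpha\in\Q_{>0}}NK_*(R)\cong N_\infty NK_*(R).\]
\end{lem}

\begin{proof}
For a group $H$, let $\Wh(H)$ be the cofiber of the assembly map $K(R)\otimes BH_+\to K(R[H])$. Put $H=t^\Q\times x^\Z$. The Farrell--Jones conjecture holds for finitely generated abelian groups with arbitrary coefficients \cite{Quinn,BFL}, and so for all abelian groups by passage to directed unions. By transitivity, $K(R[H])$ is the $H$-homology of the classifying space for the family of subgroups of rank at most one.

Each subgroup of rank one lies in a unique maximal one. The maximal ones are $t^\Q$ and the infinite cyclic groups $L_\alpha=\langle t^\alpha x\rangle$ for $\alpha\in\Q$, and all of them are direct summands. Checking fixed points shows that the classifying space is the homotopy pushout of
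\[EH\longleftarrow\coprod_LEH\longrightarrow\coprod_LE(H/L),\]
where $L$ runs over these maximal subgroups. Thus $\Wh(H)\simeq\bigoplus_L\Wh(L)\otimes B(H/L)_+$.

By the fundamental theorem, $\Wh(L_\alpha)$ is the sum of two copies of $NK(R)$, one for each generator of $L_\alpha$. Its homotopy groups are torsion, while $H/L_\alpha\cong\Q$ has rational reduced homology. So $\Wh(L_\alpha)\otimes B(H/L_\alpha)_+\simeq\Wh(L_\alpha)$. Dividing out the summand for $L=t^\Q$, we find that the inclusions $L_\alpha\subset H$ induce an equivalence
\[\bigoplus_{\alpha\in\Q}\Wh(L_\alpha)\simeq\operatorname{cofib}\bigl(K(R[t^\Q])\otimes B(x^\Z)_+\to K(R[t^\Q][x^{\pm1}])\bigr).\]
The right side is the sum of two copies of $NK(R[t^\Q])$, one for $x$ and one for $x^{-1}$. The copy of $NK(R)$ belonging to $(t^\alpha x)^{\pm1}$ maps into the one for $x^{\pm1}$. Hence the $\iota_\alpha$ induce an isomorphism
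\[\bigoplus_{\alpha\in\Q}NK_*(R)\cong NK_*(R[t^\Q]).\]

Now apply the fundamental theorem in the variables $t^{1/k}$ and pass to the colimit. It shows that $NK_*(R[t^\Q])$ contains the direct sum of $NK_*(R)$ and two copies of $N_\infty NK_*(R)$, one for positive and one for negative powers of $t$. The summands with $\alpha=0$, $\alpha>0$ and $\alpha<0$ map into these three subgroups respectively. So each of the three resulting maps is an isomorphism.
\end{proof}

\begin{prop}\label{prop:orbits}
The map \eqref{eq:orbits} is an equivalence.
\end{prop}

\begin{proof}
Let $C(R)$ be its cofiber. Both sides of \eqref{eq:orbits} become zero when evaluated on $R[\Delta^\bullet]$ and realized, so $|C(R[\Delta^\bullet])|=0$. It is therefore enough to show that $C(R)\simeq C(R[x])$ for every $R$ in which $p$ is nilpotent. Equivalently, we must show that
\[N_\infty NK(R)_{h\Gamma}\to NK(R)\]
is an equivalence. We have $\gamma\circ\iota_\alpha=\iota_{\gamma\alpha}$ and $\ev_1\circ\iota_\alpha=\mathrm{id}$. By Lemma \ref{lem:FJ}, the $\Gamma$-module $N_\infty NK_*(R)$ is $\Z[\Gamma]\otimes NK_*(R)$, and $\ev_1$ is the augmentation. The claim follows from the homotopy orbit spectral sequence.
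\end{proof}

\begin{cor}\label{cor:kernel}
The kernel of $\ev_1\colon NK_j(R)\to\Knil_j(R)$ is $\sum_k(V_k-1)NK_j(R)$.
\end{cor}

\begin{proof}
The $\Gamma$-module $N_\infty K_j(R)$ is obtained from $NK_j(R)$ by inverting all the $V_k$. Its coinvariants are $NK_j(R)/\sum_k\im(V_k-1)$. By Proposition \ref{prop:orbits} and the homotopy orbit spectral sequence, it suffices to show that $H_l(\Gamma;N_\infty K_j(R))=0$ for all $l\geq 2$ and all $j\in\Z$. Since $NK_j(R)$ is a retract of $NK_{j+1}(R[y^{\pm1}])$, compatibly with the $V_k$, we may assume $j\geq 1$.

We use Cartier's $p$-typical decomposition of the $\Z_{(p)}$-module $M=G^1_{j-1}(R)\cong NK_j(R)$. Let $M^{\mathrm{typ}}$ be the common kernel of the $f_\ell$ for primes $\ell\neq p$. It is stable under $v_p$, and it is the image of the idempotent $\varepsilon=\prod_{\ell\neq p}(1-\ell^{-1}v_\ell f_\ell)$. By the relations recalled above, the map
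\[\bigoplus_{p\nmid k}M^{\mathrm{typ}}\to M,\qquad (x_k)\mapsto\sum v_kx_k,\]
is an isomorphism, with inverse $x\mapsto(k^{-1}\varepsilon f_kx)_k$. So $N_\infty K_j(R)$ is induced from the infinite cyclic subgroup $p^\Z\subset\Gamma$. By Shapiro's lemma, it has no homology above degree $1$.
\end{proof}

\subsection{Computations in the case of one automorphism}
Bass's presentation of $K_1$ uses products of automorphisms that need not commute. We need to know that commuting ones suffice in the following case.

\begin{lem}\label{lem:det}
Let $B$ be a commutative Artinian local ring with maximal ideal $\fm$ and residue characteristic $p$. Then $\det\colon U_1(B)\to 1+\fm$ is an isomorphism.
\end{lem}

\begin{proof}
By multilinearity, $a\mapsto[B;a]$ is a homomorphism $1+\fm\to U_1(B)$, and it is a section of $\det$. We must show that it is surjective.

We have $SK_1(B[t])=SK_1((B/\fm)[t])=0$. So by Lemma \ref{lem:theta}, the map $[P;1-\nu]\mapsto\det(1-t\nu)$ identifies $G^1_0(B)$ with $1+t\fm[t]$. Let $H\subset 1+t\fm[t]$ be the subgroup generated by the multilinearity relations. We claim that $H$ and the elements $1-bt$, $b\in\fm$, generate $1+t\fm[t]$. As $1-bt$ corresponds to $[B;1-b]$, this will prove the lemma.

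Let $b\in\fm$ and $P=B[x]/(x^N-b)$. For $g\in x\Z[x]$ we have
\[\det(1-tg\mid P)\equiv 1-b\,c(g)\pmod{b^2},\qquad c(g)=\sum_{k\geq1}\frac Nk\,\bigl([x^N]g^k\bigr)\,t^k\in t\Z[t],\]
where $[x^N]$ denotes the coefficient of $x^N$. To see this, treat $b$ as an indeterminate and work over $\Q[b]$. Then $\log\det(1-tg)=-\sum_k t^k\tr(g^k)/k$, and $\tr(x^l)$ is $Nb^{l/N}$ if $N\mid l$ and zero otherwise.

Given $d\geq 2$, choose $h\in\{2,3\}$ so that $N=d+h-1$ is prime to $p$. Apply multilinearity to the commuting unipotent automorphisms $1-x$ and $1-x^h$ of $P$. Their product is $1-g$ with $g=x(1+x^{h-1}-x^h)$, and
\[c(g)=t^N+Nt^d+(\text{terms of degree}<d).\]
Also $c(x)=t^N$, and $c(x^h)$ is zero or has degree $N/h<d$. So $H$ contains an element congruent to
\[1-b\bigl(Nt^d+\text{terms of degree}<d\bigr)\pmod{b^2}.\]
Let $d$ vary, and let $b$ run over $\fm^l$ for some $l\geq1$. Since $N$ is a unit, these elements and the $1-bt$ generate the quotient
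\[(1+t\fm^l[t])/(1+t\fm^{l+1}[t])\cong t(\fm^l/\fm^{l+1})[t].\]
The claim follows because $\fm$ is nilpotent.
\end{proof}

\begin{prop}\label{prop:one}
For $j\geq 0$, the sequence
\[G^2_j(R)\xrightarrow{\mu}G^1_j(R)\xrightarrow{s}\Knil_{j+1}(R)\]
is exact.
\end{prop}

\begin{proof}
The composite vanishes by \eqref{eq:smu}. By Lemma \ref{lem:theta} and Corollary \ref{cor:kernel}, the kernel of $s$ is generated by the elements $v_ky-y$ with $y\in G^1_j(R)$. We must show that these vanish in $Q^1_j(R)$.

Suppose $p^n=0$ in $R$. Let $\cP^N\subset\cP_1(R)$ be the exact category of those $(P;1-\nu)$ with $\nu^N=0$. Since $K$-theory commutes with filtered colimits, $y$ comes from some $y'\in K_j(\cP^N)$. The Artinian local ring $B=(\Z/p^n)[\nu]/\nu^N$ acts naturally on the objects of $\cP^N$. An object $(E;C)$ of $\cP_1(B)$ thus defines an exact functor
\[\cP^N\to\cP_1(R),\qquad P\mapsto(E\otimes_BP;\,C\otimes1).\]
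By the additivity theorem, evaluation of these functors on $y'$ is a homomorphism $K_0(\cP_1(B))\to K_j(\cP_1(R))$. In the same way we get $K_0(\cP_2(B))\to K_j(\cP_2(R))$, and the two maps commute with $\delta_1$. By \eqref{eq:Q} they induce a homomorphism
\[U_1(B)\to Q^1_j(R).\]
It takes $[B;1-\nu]$ to $y$, and it takes $[B[w]/(w^k-\nu);1-w]$ to $v_ky$. Both automorphisms have determinant $1-\nu$, so their classes in $U_1(B)$ agree by Lemma \ref{lem:det}.
\end{proof}

\subsection{Computation of $U_m(R)$}

\begin{prop}\label{prop:step}
For $r\geq 2$ and $j\geq 0$, applying $s$ in the last variable induces an isomorphism $Q^r_j(R)\cong Q^{r-1}_{j+1}(R)$.
\end{prop}

\begin{proof}
For a functor $E$, let $N^{r-1}E(R)$ be the natural summand of $E(R[t_1,\dots,t_{r-1}])$ killed by each of the maps $t_i\mapsto0$. Applying Lemma \ref{lem:theta} in the first $r-1$ tensor factors gives isomorphisms
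\[G^{r-1+l}_j(R)\cong N^{r-1}G^l_{j+r-1}(R)\]
for all $j$ and all $l\geq0$, where $G^0=K$. They commute up to sign with $\mu$ and $s$ in the remaining factors. We also have $N^{r-1}\Knil=N^{r-1}K$, because $r\geq2$. So Proposition \ref{prop:one} for the ring $R[t_1,\dots,t_{r-1}]$ shows that
\begin{equation}\label{eq:step}
G^{r+1}_j(R)\xrightarrow{\mu_r}G^r_j(R)\xrightarrow{s}G^{r-1}_{j+1}(R)\to 0
\end{equation}
is exact at $G^r_j(R)$. One more application of Lemma \ref{lem:theta} identifies $s$, up to sign, with the map $N^rK_{j+r}(R)\to N^{r-1}K_{j+r}(R)$ given by $t_r\mapsto1$. The substitution $t_1\mapsto t_1t_r$ gives a section of this map. Thus \eqref{eq:step} is exact.

For $i<r$, the map $\mu_i$ commutes with $s$. As $s\colon G^{r+1}_j(R)\to G^r_{j+1}(R)$ is also surjective, we get $s(\mu_iG^{r+1}_j(R))=\mu_iG^r_{j+1}(R)$. Dividing \eqref{eq:step} by these subgroups proves the proposition.
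\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:general}]
By \eqref{eq:Q} and Propositions \ref{prop:step} and \ref{prop:one}, iterating $s$ gives
\[U_m(R)=Q^m_0(R)\cong Q^{m-1}_1(R)\cong\dots\cong Q^1_{m-1}(R)\hookrightarrow\Knil_m(R).\]
Up to sign, this lifts the symbol map. Its image is that of $\ev_1$, by Lemma \ref{lem:theta}.
\end{proof}

\section{Topological cyclic homology computations}\label{sec:tc}

\subsection{Recollections on cyclotomic spectra}
From now on $R$ is finite of $p$-power order, with radical $J$, and $X$ is the cyclotomic spectrum $\THH(R,J)$. We use the following facts.

\begin{enumerate}
\item Relative $K$-theory and relative $\TC$ agree for nilpotent ideals \cite{DGM}. In particular $\Knil(R)=K(R,J)\simeq\TC(X)$.

\item For a bounded below $p$-complete cyclotomic spectrum $Z$, we have
\[\TC(Z)=\fib(\can-\varphi\colon Z^{hS^1}\to Z^{tS^1})\]
by \cite{NS}. The functor $\TC$ lowers connectivity by at most one. If the Frobenius is null, then $\TC(Z)\simeq\Sigma Z_{hS^1}$.

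\item The $J$-adic filtration induces a filtration $X=\rF^1X\leftarrow\rF^2X\leftarrow\cdots$, and the Frobenius maps $\rF^wX$ to $(\rF^{pw}X)^{tC_p}$. The associated graded, with its Frobenius maps $\gr^wX\to(\gr^{pw}X)^{tC_p}$, is the positive weight part of $\THH(\gr R)$. See \cite{Bru} and \cite[\S3 and Appendix A]{AMMN}.
\end{enumerate}

The homotopy groups of each $\gr^wX$ are finite $p$-groups, since this holds in every simplicial degree of the cyclic bar construction. If $J^c=0$, then $\rF^w(R^{\otimes(k+1)})=0$ for $w>(k+1)(c-1)$. So the connectivity of $\rF^wX$ tends to infinity with $w$.

A spectrum $P$ with an automorphism $\sigma$ defines a cyclotomic spectrum with trivial circle action and Frobenius $P\xrightarrow{\sigma}P\to P^{tC_p}$. This construction is exact. For bounded below $P$, the spectrum $X\otimes P$ is $p$-complete and depends only on the $p$-completion of $P$, because each homotopy group of $X$ is killed by a power of $p$. We need three examples.

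\begin{enumerate}
\item[(a)] Let $\bS[V^{\pm1}]=\bigoplus_{k\in\Z}\bS\cdot V^k$ with $\sigma=V$. This is the free spectrum with an automorphism on one generator.

\item[(b)] The components of the cyclic bar construction of the monoid $\Q_{\geq0}$ are a point in weight $0$ and $B\Q$ in each positive weight. So its projection to $\pi_0=\Q_{\geq0}$ is a $p$-adic equivalence. This identifies the $p$-completion of $\THH(\bS[t^{\Q_{\geq0}}])$ with that of $\bigoplus_{\alpha\geq0}\bS\cdot t^\alpha$, where $\sigma(t^\alpha)=t^{p\alpha}$; see \cite[\S IV.3]{NS} for the Frobenius.

\item[(c)] Let $\bS_d$ be the spherical Witt vectors of $\F_{p^d}$, the \'etale $\bS_p$-algebra with $\pi_0=W(\F_{p^d})$ \cite[Example 5.2.7]{Lur}. The $p$-completion of $\THH(\bS_d)$ is $\bS_d$, with $\sigma$ the Frobenius automorphism. Hence $K(R_d,JR_d)\simeq\TC(X\otimes\bS_d)$.
\end{enumerate}

\subsection{Computation of the index}
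Define $\Z[V^{\pm1}]$-modules
\[D_j=\pi_j\TC(X\otimes\bS[V^{\pm1}]).\]

\begin{lem}\label{lem:fg}
Each $D_j$ is finitely generated over $\Z[V^{\pm1}]$ and is killed by a power of $p$.
\end{lem}

\begin{proof}
In a given degree we may replace $X$ by $X/\rF^wX$ for large $w$, so it suffices to treat each $\gr^wX$ with $w\geq 1$. Its Frobenius as a subquotient of $X$ is null, since $pw\geq w+1$. Thus
\[\TC(\gr^wX\otimes\bS[V^{\pm1}])\simeq\Sigma(\gr^wX)_{hS^1}\otimes\bS[V^{\pm1}],\]
and the homotopy groups of $(\gr^wX)_{hS^1}$ are finite $p$-groups.
\end{proof}

It follows that $D_j$ has a largest finite submodule $T_j$, and that $D_j/T_j$ has no nonzero finite submodule. An element fixed by a positive power of $V$ generates a finite submodule. So all such elements lie in $T_j$, and $V^d-1$ is injective on $D_j/T_j$.

\begin{lem}\label{lem:ses}
For each $d\geq1$ there is an exact sequence
\begin{equation}\label{eq:ses}
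0\to D_j/(V^d-1)\to K_j(R_d,JR_d)\to D_{j-1}^{V^d=1}\to0.
\end{equation}
For $d=1$, the image of the first map is the image of $\ev_1\colon NK_j(R)\to K_j(R,J)$.

If $d\mid d'$, the two sequences can be chosen so that $R_d\to R_{d'}$ induces multiplication by $c=(V^{d'}-1)/(V^d-1)$ on the left and the inclusion on the right.
\end{lem}

\begin{proof}
Choose a generator $\beta$ of a normal basis of $W(\F_{p^d})$ over $\Z_p$. It defines a map of spectra with automorphism $\bS[V^{\pm1}]\to\bS_d$, and
\[\bS[V^{\pm1}]\xrightarrow{V^d-1}\bS[V^{\pm1}]\xrightarrow{\beta}\bS_d\]
is a cofiber sequence after $p$-completion. Applying $\TC(X\otimes-)$ gives \eqref{eq:ses}.

If $\beta'$ generates a normal basis of $W(\F_{p^{d'}})$, we may take for $\beta$ its trace $c(\sigma)\beta'$. Maps out of $\bS[V^{\pm1}]$ are determined up to homotopy by their effect on $\pi_0$. So $\bS_d\to\bS_{d'}$ extends to a map of $p$-completed cofiber sequences that is $c$ on the middle terms. On the first terms it is the identity, because $V^{d'}-1$ is a nonzerodivisor in $\Z[V^{\pm1}]^\wedge_p$. This gives the last assertion.

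Finally, $\ev_1$ has the same image on $NK_j(R)$ as on $N_\infty K_j(R)$. Since $R/J$ is regular, $N_\infty K(R/J)=0$. Fact (1) and example (b) therefore give
\[N_\infty K(R)\simeq\TC\Bigl(X\otimes\bigoplus_{\alpha>0}\bS\cdot t^\alpha\Bigr).\]
The inner sum is a sum of copies of $\bS[V^{\pm1}]$, indexed by $\Q_{>0}^\times/p^\Z$, and $\ev_1$ is the augmentation on each. The d\'evissage in Lemma \ref{lem:fg} shows that $\TC(X\otimes-)$ commutes with this sum. So the image of $\ev_1$ is that of $D_j$.
\end{proof}

\begin{prop}\label{prop:cap}
For $j\geq 0$, the kernel of $K_j(R_d)\to K_j(R^{\ur})$ is isomorphic to $T_j/(V^d-1)$.
\end{prop}

\begin{proof}
The $K$-groups of finite fields inject under field extensions, and they have order prime to $p$ in positive degrees \cite{Qui}. So we may replace the $K$-groups by the relative ones, which are finite. It is then enough to compute the kernel of $K_j(R_d,JR_d)\to K_j(R_{d'},JR_{d'})$ for sufficiently divisible $d'$. By Lemma \ref{lem:ses}, this is the kernel of
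\[c\colon D_j/(V^d-1)\to D_j/(V^{d'}-1).\]
If $cx=(V^{d'}-1)y$, then $x-(V^d-1)y$ is killed by $c$, and so lies in $T_j$. Conversely, $c=1+V^d+\dots+V^{d'-d}$ kills the finite module $T_j$ when $d'$ is sufficiently divisible. The kernel is therefore the image of $T_j/(V^d-1)\to D_j/(V^d-1)$. This map is injective because $V^d-1$ is injective on $D_j/T_j$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:finite}]
By Theorem \ref{thm:general} and Lemma \ref{lem:ses}, there is an exact sequence
\begin{equation}\label{eq:index}
0\to U_m(R)\to K_m(R)_{(p)}\to T_{m-1}^{V=1}\to 0.
\end{equation}
Since $T_{m-1}$ is finite, the last group has the same order as $T_{m-1}/(V-1)$. Proposition \ref{prop:cap} now gives the index formula.

The ring $(R_d)^{\ur}$ is a product of $d$ copies of $R^{\ur}$, and the $d$ resulting maps $R_d\to R^{\ur}$ differ by automorphisms of $R^{\ur}$. So the index formula for $R_d$, together with Proposition \ref{prop:cap}, shows that $U_m(R_d)$ has index $|T_{m-1}/(V^d-1)|\leq|T_{m-1}|$.
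\end{proof}

\subsection{Computations in the case $R=\cO/\varpi^n$}
Here $\gr R=\F_q[z]/z^n$, and we use two known results about this ring.
\begin{enumerate}
\item The relative groups $K_{2i}(\F_q[z]/z^n,(z))$ vanish \cite{HM}.
\item For $w\geq1$, the homotopy groups of $(\gr^wX)^{hS^1}$ and $(\gr^wX)^{tS^1}$ are finite and concentrated in odd degrees \cite[\S5]{Spe}; see also \cite[\S2.2]{AKN}.
\end{enumerate}
Comparison with $\gr R$ is also the method of \cite{Bru,Ang,AKN}. In our setting, the variable $V$ lets us rescale the filtration so that the Frobenius survives on the associated graded.

\begin{prop}\label{prop:chain}
For $R=\cO/\varpi^n$ and $i\geq1$, we have $T_{2i-1}=0$ and $T_{2i-2}=D_{2i-2}$.
\end{prop}

\begin{proof}
Put $Y=X/\rF^NX$. Take $N$ so large that this truncation changes neither $D_{2i-1}$ and $D_{2i-2}$, nor the group $K_{2i-2}(\gr R,(z))$ when it is applied to $\gr R$. Let
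\[M=\pi_{2i-1}Y^{hS^1},\qquad M'=\pi_{2i-1}Y^{tS^1}.\]
By (2), the homotopy groups of $Y^{hS^1}$ and $Y^{tS^1}$ are finite and concentrated in odd degrees. For the same reason, $M$ and $M'$ have filtrations $\rF^\bullet$ whose graded pieces are $\pi_{2i-1}(\gr^wX)^{hS^1}$ and $\pi_{2i-1}(\gr^wX)^{tS^1}$, for $1\leq w<N$. We have $\can(\rF^wM)\subset\rF^wM'$ and $\varphi(\rF^wM)\subset\rF^{pw}M'$.

We claim that $(-)^{hS^1}$ and $(-)^{tS^1}$ commute with direct sums of copies of $Y$. The skeleta of $BS^1$ express $Y^{hS^1}$ as the limit of a tower whose stages commute with sums and have finite homotopy groups. A tower of finite groups with finite limit is pro-isomorphic to that limit, and a direct sum of copies of a pro-isomorphism is again one. This proves the claim for fixed points, and the norm sequence gives it for the Tate construction. We obtain an exact sequence
\[0\to D_{2i-1}\to M[V^{\pm1}]\xrightarrow{\can-V\varphi}M'[V^{\pm1}]\to D_{2i-2}\to0.\]
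Since $M[V^{\pm1}]$ has no nonzero finite submodule, $T_{2i-1}=0$.

For real $\rho>0$, put
\[\Fil^\rho M[V^{\pm1}]=\bigoplus_{k\in\Z}\rF^{\lceil\rho p^k\rceil}M\cdot V^k,\]
and likewise for $M'$. These filtrations are exhaustive, and both $\can$ and $V\varphi$ preserve them. They jump only at the numbers $w/p^k$ with $1\leq w<N$, of which finitely many lie in any compact subset of $(0,\infty)$.

Write such a number as $\rho=w_0p^{-k}$ with $p\nmid w_0$. The map induced by $\can-V\varphi$ on the graded piece at $\rho$ is isomorphic to
\[\can-\varphi\colon\bigoplus_{l\geq0}\gr^{w_0p^l}M\to\bigoplus_{l\geq0}\gr^{w_0p^l}M'.\]
The sum of these maps over all $w_0$ prime to $p$ is the map $\can-\varphi$ for the truncation of $\THH(\gr R,(z))$. Its cokernel is $K_{2i-2}(\gr R,(z))$, which vanishes by (1). So $\can-V\varphi$ is surjective on every graded piece.

After finitely many corrections, any element of $D_{2i-2}$ is therefore represented in $\Fil^NM'[V^{\pm1}]$, which is contained in $M'[V^{-1}]$. Thus $D_{2i-2}/p$ is a finitely generated $\F_p[V^{-1}]$-module on which $V^{-1}$ is invertible. It has no free summand, so it is finite. By Lemma \ref{lem:fg}, $D_{2i-2}$ is finite.
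\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
The group $K_{2i}(R)$ is a $p$-group for $i\geq1$, since $K_{2i}(\F_q)=0$. Part (1) follows from \eqref{eq:index} and the vanishing of $T_{2i-1}$.

For $i\geq 2$, the sequence \eqref{eq:ses} and Proposition \ref{prop:chain} give $K_{2i-2}(R)\cong T_{2i-2}/(V-1)$. By \eqref{eq:index}, the order of this group is the index of $U_{2i-1}(R)$. Theorem \ref{thm:known}(1) then gives $|U_{2i-1}(R)|=q^{i(n-1)}$. The case $i=1$ is Lemma \ref{lem:det}. This proves (2), and the list of exceptional degrees for $\Z/p^n$ follows from Theorem \ref{thm:known}(2).
\end{proof}

\end{document}
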